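\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{te}{Theorem}[section]
\newtheorem{co}[te]{Corollary}
\newtheorem{prop}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\baselineskip=15pt
\title[Normal forms and periods of Cohen-Macaulay modules]{Normal forms and periods of Cohen-Macaulay modules in Grassmannian cluster categories}
\author{Claude}
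\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the syzygy periods of Cohen-Macaulay modules of arbitrary rank in the wild Grassmannian cluster categories. We first put every module into a normal form, built from semistable bundles on a weighted projective line. Using it, we prove that the periods are exactly the divisors of $2n/(n,k)$, and that the indecomposable modules of each fixed period already form a wild family. More generally, every subgroup of the group generated by rotation and syzygy is the stabilizer of such a family. This determines the stable Auslander-Reiten quiver. We also find the least rank of a module of period 1. Finally, we show that rigid indecomposable modules have only those periods which occur in rank 1.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The homogeneous coordinate ring of the Grassmannian ${\rm Gr}(k,n)$ is a cluster algebra by a theorem of Scott \cite{SCT}. Jensen, King and Su \cite{JKS} categorified it by the category $\CM(B)$ of Cohen-Macaulay modules over an order $B$. Pl\"ucker coordinates correspond to the rank 1 modules $L_I$, and cluster variables of higher degree correspond to rigid indecomposable modules of higher rank.

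Baur and Bogdanic \cite{BB} began the homological study of $\CM(B)$ with the rank 1 modules. They computed the extensions between them and read off the period of $L_I$ under the syzygy functor $\Omega$ from the set $I$. In any rank, $\Omega^2$ is rotation by $k$, so every period divides $2N$, where $N=n/(n,k)$; see \cite{DL,BBG}. Since $\Omega$ is the inverse of the Auslander-Reiten translation, the periods govern the shape of the Auslander-Reiten quiver. This quiver is described in \cite{JKS} in the finite types, and by Baur, Bogdanic and Garcia Elsener \cite{BBG} in the tame types ${\rm Gr}(3,9)$ and ${\rm Gr}(4,8)$. We treat all the remaining cases, which are wild.

In the second section we show that every Cohen-Macaulay module is obtained by perturbing the gluing of a direct sum of semistable bundles on the weighted projective line of type $(2,k,n-k)$. This sum is an invariant of the module, and all homomorphisms can be described in the same terms (Theorem \ref{normal}). In the third section we use this normal form to prove our main result, Theorem \ref{main}. Rotation and syzygy generate a group of order $2n$, and for each of its subgroups the indecomposable modules with exactly that stabilizer form a wild family. In particular, there are infinitely many tubes of every rank dividing $2N$. We also show that the least rank of a module of period 1 is $N$. In the last section we prove that rigid modules behave in the opposite way: passing to higher rank produces no new periods (Theorem \ref{rigid}). We do not classify the rigid modules themselves, nor decide how far up a tube they reach.

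The relation between matrix factorizations and weighted projective lines is due to Geigle and Lenzing \cite{GL} and to Kussin, Lenzing and Meltzer \cite{KLM}. It accounts for the gradable modules, and Amiot and Oppermann \cite{AO} showed that cluster categories of this kind usually contain other objects too. Studying ungraded modules over a surface singularity through bundles on a curve goes back to Kahn \cite{K}; see \cite{DGK} for applications to wildness. The existence proof for the normal form adapts the elementary transformations of Langton \cite{L}, as used by Chen and Sun \cite{CS} for tangent cones of reflexive sheaves.

\subsection{Notation and set-up}
Let $\F$ be an algebraically closed field of characteristic $0$, let $2\le k\le n-2$, and put $l=n-k$ and $N=n/(n,k)$. We call $(k,n)$ \emph{wild} if $(k-2)(l-2)>4$. Equality gives the tame types, and the remaining types are finite.

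Consider the quiver with vertex set $\Z_n$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. The algebra $B$ is its completed path algebra modulo the relations $xy=yx$ and $x^k=y^l$. Thus a $B$-module is a $\Z_n$-graded module over $\F[[x,y]]/(x^k-y^l)$, with $x$ of degree $1$ and $y$ of degree $-1$. Shifts of the grading are called \emph{rotations}. Put $t=xy$. A finitely generated module $X$ lies in $\CM(B)$ if it is free over $\F[[t]]$, and $\rk X$ is the common rank of its $n$ graded pieces. For a $k$-subset $I$ of $\Z_n$, the module $L_I$ has $\F[[t]]$ at each vertex, with $(x_i,y_i)=(1,t)$ for $i\in I$ and $(x_i,y_i)=(t,1)$ otherwise. A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$. Every $L_I$ is rigid, by \cite[Proposition 5.6]{JKS}.

Let $X$ be indecomposable and non-projective. Its \emph{period} is the least $e>0$ with $\Omega^eX\cong X$. We write
\[p(X)=\rk X+\rk\Omega X\]
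for the rank of its projective cover. For $L_I$ this is the number of peaks of the rim, that is, the number of maximal cyclic intervals in $I$.

It is convenient to make $\Omega$ a shift of grading as well. Let
\[S=\F[x,y,z]/(z^2-x^k+y^l),\qquad \LL=\langle \vec x,\vec y,\vec z\mid k\vec x=l\vec y=2\vec z\rangle .\]
The ring $S$ is graded by the abelian group $\LL$. Put $\vec t=\vec x+\vec y$ and $G=\LL/\Z\vec t$. Then $G$ has order $2n$, the subgroup generated by $\vec x$ is $\Z_n$, and $\vec z$ has order $2N$ in $G$. The completion $\wh S$ is a $G$-graded normal domain. Let $\CM^G(\wh S)$ be the category of $G$-graded $\wh S$-modules that are free of finite rank over $\F[[x,y]]$. An object splits as $M=M^0\oplus M^1$ according to the cosets of $\Z_n$ in $G$, and the action of $z$ is a matrix factorization of $x^k-y^l$. So the graded form of Eisenbud's theorem \cite{E} reads as follows.

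\begin{prop}\label{mf}
The functor $M\mapsto X=M^0/zM^1$ from $\CM^G(\wh S)$ to $\CM(B)$ is exact. It gives a bijection from isomorphism classes of indecomposables other than the shifts $\wh S(g)$ to isomorphism classes of non-projective indecomposables. Under this bijection, rotations correspond to shifts by multiples of $\vec x$, the syzygy corresponds to the shift by $-\vec z$, and $p(X)$ is the rank of $M$ over $\wh S$.
\end{prop}

The \emph{stabilizer} of $X$ is $\{g\in G\mid M(g)\cong M\}$. The period of $X$ is the least $e>0$ such that $e\vec z$ lies in the stabilizer.

Let $\X$ be the weighted projective line with coordinate ring $S$; we refer to \cite{GL} for the following facts. It is an orbifold $\mathbb P^1$ with three special points, of orders $2,k,l$, and its line bundles are the $\OO(v)$, $v\in\LL$. We normalize degrees so that $\vec x,\vec y,\vec z$ have degrees $1/k,1/l,1/2$. We put $\theta=\deg\vec t$ and write $\mu(E)$ for the slope of a bundle $E$. The canonical bundle is $\OO(\vec\omega)$ with $\vec\omega=\vec z-\vec t$, so $(k,n)$ is wild exactly when $\deg\vec\omega>0$. The map $\LL\to G\times\mathbb Q$ given by the projection and the degree is injective.

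For a vector bundle $E$, the module $P=\Gamma_*E=\bigoplus_vH^0(E(v))$ is finitely generated and Cohen-Macaulay over $S$. Its localizations $P_x,P_y,P_{xy}$ are projective over $S_x,S_y,S_{xy}$. The affine open sets $U_x=\{x\ne0\}$ and $U_y=\{y\neq0\}$ cover $\X$, and we write $U_{xy}$ for their intersection. Hence
\begin{equation}\label{cech}
P_x\cap P_y=P,\qquad P_{xy}/(P_x+P_y)=\bigoplus_{v\in\LL}H^1(E(v)).
\end{equation}

\section{A normal form for modules of arbitrary rank}

In this section $(k,n)$ need not be wild. We construct objects of $\CM^G(\wh S)$ by gluing over $U_x$ and $U_y$, and then show that each object has a preferred gluing.

\subsection{Gluing}
\begin{de}
A \emph{weighted bundle} is a module $P=\bigoplus_{i=1}^s\Gamma_*E_i$, where the $E_i$ are vector bundles, together with rational numbers $b_i$. We regard $P$ as $G$-graded, and give $H^0(E_i(v))$ the \emph{weight} $b_i+\deg v$.
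\end{de}

Let $\wh P_x$ be the module of formal sums $\sum p_a$, where $p_a\in P_x$ has weight $a$ and $a$ is bounded below. The \emph{order} of such a sum is the least $a$ with $p_a\ne0$, and this $p_a$ is its \emph{leading term}. We define $\wh P_y$ and $\wh P_{xy}$ in the same way. These are $G$-graded $\wh S$-modules, and they do not depend on the numbers $b_i$.

Given a second weighted bundle $P'$, a \emph{series} on $U_x$ is a formal sum $\alpha=\sum\alpha_a$, with $a$ bounded below, of $S$-linear maps $\alpha_a\colon P_x\to P'_x$ that preserve the $G$-grading and raise weights by $a$. The components of $\alpha_a$ are maps of bundles over $U_x$,
\begin{equation}\label{weight}
E_i\to E'_{i'}(j\vec t\,),\qquad\text{where } a=b'_{i'}+j\theta-b_i .
\end{equation}
We use the same language on $U_y$ and $U_{xy}$. For an invertible series $\gamma$ from $P$ to itself on $U_{xy}$, put
\[M(P,\gamma)=\{p\in\wh P_x\mid \gamma p\in\wh P_y\}.\]
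A series is \emph{positive} if all its terms have positive weight.

\begin{prop}\label{glue}
Let $\xi$ be positive and $M=M(P,1+\xi)$. Then $M\in\CM^G(\wh S)$, and its rank equals that of $P$. The leading terms of elements of $M$ span a submodule $\gr M\subseteq P$ of finite codimension. If $P_{xy}/(P_x+P_y)$ vanishes in all weights greater than $a_0$, then $\gr M$ contains every element of $P$ of weight at least $a_0$.
\end{prop}
\begin{proof}
For $p\in M$, the elements $p$ and $(1+\xi)p$ have the same leading term, which therefore lies in $P$. A number $a_0$ as in the statement exists by (\ref{cech}) and Serre vanishing. Start with $p\in P$ of weight at least $a_0$. The first term of $(1+\xi)p$ that is not in $P_y$ has larger weight, so it equals $u+u'$ with $u\in P_x$ and $u'\in P_y$ of that weight. Replace $p$ by $p-u$ and repeat. The limit lies in $M$ and has the prescribed leading term. This proves the assertions about $\gr M$.

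Choose $G$-homogeneous elements $p_1,\dots,p_m\in M$ whose leading terms generate $\gr M$. Subtracting leading terms one at a time, we can write every $p\in M$ as
\begin{equation}\label{good}
p=\sum s_ip_i,\qquad s_i\in\wh S,\quad \ord s_i+\ord p_i\ge\ord p .
\end{equation}
So $M$ is finitely generated, and its filtration by order differs by a bounded shift from the filtration by the submodules $\wh S_{\ge a}M$. Comparing the growth of the codimensions shows that $M$ and $P$ have equal ranks.

The element $x$ acts injectively on $M$. Suppose that $yp=xp'$ with $p,p'\in M$. Then $p/x\in\wh P_x$ and $(1+\xi)(p/x)=y^{-1}(1+\xi)p'\in\wh P_y$, so $p\in xM$. Thus $x,y$ is a regular sequence on $M$, and $M$ is free over $\F[[x,y]]$.
\end{proof}

\begin{prop}\label{hom}
Let $\xi$ and $\xi'$ be positive. The homomorphisms from $M=M(P,1+\xi)$ to $M'=M(P',1+\xi')$ correspond bijectively to pairs of series, $\alpha$ on $U_x$ and $\beta$ on $U_y$, such that
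\begin{equation}\label{gauge}
\beta(1+\xi)=(1+\xi')\alpha .
\end{equation}
\end{prop}
\begin{proof}
If (\ref{gauge}) holds, then $\alpha$ maps $M$ to $M'$. Conversely, by (\ref{good}) a homomorphism $M\to M'$ lowers orders by a bounded amount, and so does its extension to $M[x^{-1}]$. This module is dense in $\wh P_x$, because $(\gr M)_x=P_x$. The homomorphism therefore extends uniquely to a continuous map $\wh P_x\to\wh P'_x$, whose homogeneous components form a series $\alpha$. The same argument for $(1+\xi)M\subseteq\wh P_y$ gives $\beta$. Equation (\ref{gauge}) holds on $M$, hence on the dense submodule $M[(xy)^{-1}]$ of $\wh P_{xy}$.
\end{proof}

\subsection{Normal pairs}
We call $(P,\xi)$ a \emph{normal pair} if every $E_i$ is semistable, $b_i=\mu(E_i)$, and $\xi$ is positive. The weight in (\ref{weight}) is then the slope of the target minus the slope of the source.

\begin{te}\label{normal}
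{\rm (a)} Every $M\in\CM^G(\wh S)$ is isomorphic to $M(P,1+\xi)$ for a normal pair $(P,\xi)$.

{\rm (b)} Consider a homomorphism $(\alpha,\beta)$ between the modules of two normal pairs $(P,\xi)$ and $(P',\xi')$. Then $\alpha$ and $\beta$ have no terms of negative weight, and $\alpha_0=\beta_0$ is a map $P\to P'$. The homomorphism is invertible if and only if $\alpha_0$ is. In particular, $M$ determines $P$.

{\rm (c)} If moreover $\xi$ and $\xi'$ are homogeneous of the same weight, then every component of $\xi'\alpha_0-\alpha_0\xi$ is a \v Cech coboundary.
\end{te}
\begin{proof}
(a) We first find some positive gluing for $M$. Embed $M$ in the completion $\wh F$ of a free $\LL$-graded module $F$, weighted by degree. The leading terms of elements of $M$ span a torsion-free $\LL$-graded module $\gr M$. It defines a vector bundle $E$ and has finite codimension in $P=\Gamma_*E$. Let $\wh M_x$ be the closure of $M[x^{-1}]$ in $\wh F_x$; its leading terms span $P_x$.

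Write $P_x$ as a summand of a graded free $S_x$-module. Send each basis vector to an element of $M[x^{-1}]$ whose leading term is the projection of that vector to $P_x$, or to $0$ if the projection is $0$. Restricting and completing, we get a map $\wh P_x\to\wh M_x$ that is the identity on leading terms, and so is bijective. Do the same for $y$. Over $U_{xy}$ the two isomorphisms differ by a series $1+\xi$ with $\xi$ positive, and $M\subseteq M(P,1+\xi)$. By Proposition \ref{glue} the quotient has finite length. Both modules have depth 2, so they are equal. We have shown that
\begin{equation}\label{start}
M\cong M\Bigl(\Gamma_*E,\,1+\sum_{j\ge1}\xi_j\Bigr),\qquad \xi_j\colon E\to E(j\vec t\,)\ \text{ over }U_{xy}.
\end{equation}

Let $E_1,\dots,E_s$ be the Harder-Narasimhan factors of $E$, with slopes $\mu_1>\dots>\mu_s$. The filtration splits over $U_x$ and over $U_y$. Hence $M\cong M(\bigoplus\Gamma_*E_i,\gamma)$, where $\gamma-1$ is a sum of maps $E_i\to E_{i'}(j\vec t\,)$ with either $j\ge1$, or $j=0$ and $i'<i$. If $\mu_1-\mu_s<\theta$, all these maps raise the slope, and we have a normal pair.

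Suppose that $\mu_1-\mu_s\ge\theta$. Replace $E_s$ by $E_s(\vec t\,)$, which does not change the $G$-graded module $\Gamma_*E_s$. For the terms of $\gamma$ from another summand into this one, $j$ decreases by one. For the terms in the opposite direction, $j$ increases by one. So we still have $j\ge0$ throughout, and the part of $\gamma$ with $j=0$ is block triangular and invertible. This part is the gluing map of a bundle $E'$ which fits into an exact sequence
\[0\to E_s(\vec t\,)\to E'\to\ker(E\to E_s)\to0,\]
and $M$ has a description (\ref{start}) with $E'$ in place of $E$. The largest Harder-Narasimhan slope of $E'$ is at most $\mu_1$. The smallest is at least $\min(\mu_s+\theta,\mu_{s-1})>\mu_s$. The rank has not changed, so all slopes have bounded denominators. Therefore this step can be repeated only finitely often.

(b) Let $a$ be the least weight occurring in $\alpha$ or $\beta$. By (\ref{gauge}) we have $\alpha_a=\beta_a$, so the components of this term are defined on all of $\X$. A non-zero map of semistable bundles does not lower the slope. Hence $a\ge0$ and $\alpha_0=\beta_0$. It follows that passing to $\alpha_0$ respects composition. If $\alpha_0$ is invertible, then so are the series $\alpha$ and $\beta$.

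(c) Let $w$ be the common weight. The part of (\ref{gauge}) of weight $w$ says that $\xi'\alpha_0-\alpha_0\xi=\beta_w-\alpha_w$.
\end{proof}

\begin{re}
Let $E,E'$ be semistable with $\mu(E')>\mu(E)$. By Serre duality, $\Ext^1(E,E')$ is dual to $\Hom(E',E(\vec\omega))$, which vanishes if $\deg\vec\omega\le0$. So in the finite and tame types $\xi$ can be removed one weight at a time, and every module is the completion of some $\Gamma_*E$. In the wild types the perturbation $\xi$ survives, and it is the source of the small periods found below.
\end{re}

\section{Periodicity of modules of arbitrary rank}

We start with a restriction that holds for all $(k,n)$.

\begin{prop}\label{divides}
Let $X$ be indecomposable and non-projective. The order of every element of its stabilizer divides $p(X)$. In particular, if $X$ has period $e$, then $2N/e$ divides $p(X)$.
\end{prop}
\begin{proof}
An isomorphism $M\cong M(g)$ is an automorphism of the ungraded module $M$ that is homogeneous of degree $g$. Take its determinant over the field of fractions of $\wh S$. This determinant and its inverse are integral over the normal domain $\wh S$, so it is a unit of $\wh S$. It is homogeneous of degree $p(X)g$, as one sees by conjugating with the characters of $G$. A unit has a non-zero constant term, so $p(X)g=0$.
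\end{proof}

For the rest of this section we assume that $(k,n)$ is wild.

\subsection{A chain of semistable bundles}
We need a supply of bundles with closely spaced slopes on which $\LL$ acts freely.

\begin{prop}\label{chain}
There are rational numbers $w>0$ and $a_0$, and semistable bundles $E_0,\dots,E_{D-1}$, such that the family $\mathcal S=\{E_j(v)\mid 0\le j<D,\ v\in\LL\}$ has the following properties.
\begin{enumerate}
\item The set of slopes of the members of $\mathcal S$ is $w\Z$.
\item Each member has endomorphism ring $\F$. There are no non-zero maps between members of equal slope with different indices $(j,v)$.
\item If $E,E'\in\mathcal S$ and $\mu(E')=\mu(E)+w$, then $\dim\Ext^1(E,E')\ge4$.
\item For $E\in\mathcal S$ we have $H^0(E)=0$ if $\mu(E)\le a_0$, and $H^1(E)=0$ if $\mu(E)\ge a_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a Galois cover of $\X$ with perfect group, in the manner of Macbeath \cite{M}. Choose a prime $q\equiv1\pmod{2kl}$ and an element $\zeta$ of multiplicative order $2kl$ modulo $q$. Let $K\subseteq{\rm PSL}_2(q)$ be generated by
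\[\begin{pmatrix}\zeta^l&1\\0&\zeta^{-l}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\zeta^k&0\\-\zeta^n-\zeta^{-n}&\zeta^{-k}\end{pmatrix}.\]
These elements have orders $k$ and $l$. Their product has trace $0$, and hence order $2$. A common eigenvector over the algebraic closure would give $\zeta^{2(l\pm k)}=-1$ for one of the signs. This is impossible, since wildness means $2(k+l)<kl$. Also $k,l\ge3$ and $\max(k,l)\ge5$, so $K$ is not dihedral, $A_4$ or $S_4$. By Dickson's list of subgroups \cite[II.8.27]{H}, $K$ is $A_5$ or ${\rm PSL}_2(q)$. Thus $K$ is perfect and $|K|\ge60$.

The Riemann existence theorem now gives a smooth projective curve $C$ and an \'etale Galois cover $\pi\colon C\to\X$ with group $K$. The genus $g_C$ is at least $2$ because $\deg\vec\omega>0$. It is at least $3$ because a curve of genus $2$ has at most $48$ automorphisms. The kernel of $\pi^*\colon\LL\to\Pic C$ is the character group of $K$, so it is trivial. For a line bundle $A$ on $C$ we write $A(v)=A\otimes\pi^*\OO(v)$.

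Let $D$ be the least positive degree of a bundle $\pi^*\OO(v)$. For $0\le j<D$ choose a general line bundle $A_j$ of degree $j$ on $C$, and put $E_j=\pi_*A_j$ and $w=1/|K|$. Then $\pi^*E_j(v)=\bigoplus_{\sigma\in K}(\sigma^*A_j)(v)$. So $E_j(v)$ is semistable of slope $w\deg A_j(v)$, which gives (1). By adjunction,
\[\Ext^i(E_j(v),E_{j'}(v'))=\bigoplus_{\sigma\in K}\Ext^i_C\bigl((\sigma^*A_j)(v),A_{j'}(v')\bigr).\]

If the slopes are equal, then $j=j'$ and $v'-v$ lies in the finite torsion subgroup of $\LL$. For $i=0$, the summand indexed by $\sigma$ is non-zero exactly when $\sigma^*A_j\cong A_j(v'-v)$. For $\sigma=1$ this means $v=v'$. An element $\sigma\ne1$ acts non-trivially on the Jacobian of $C$. So the map $A\mapsto\sigma^*A\otimes A^{-1}$ is not constant on $\Pic^jC$, and its value at the general point $A_j$ avoids any given finite set. This proves (2).

In the situation of (3), each summand for $i=1$ is the first cohomology of a line bundle of degree $1$. By Riemann-Roch, the total dimension is at least $|K|(g_C-2)\ge4$.

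Finally, only finitely many of the $A_j(v)$ have degree between $0$ and $2g_C-2$. A general line bundle has no $H^0$ in degrees at most $g_C-1$, and no $H^1$ in degrees at least $g_C-1$. So (4) holds with $a_0=w(g_C-1)$.
\end{proof}

\subsection{The main theorem}
Let $\F\langle a,b\rangle$ be the free algebra on two generators.

\begin{te}\label{main}
Let $(k,n)$ be wild and let $H$ be any subgroup of $G$. There is an exact functor $\Phi_H$ from finite dimensional $\F\langle a,b\rangle$-modules to $\CM(B)$ with the following properties.
\begin{enumerate}
\item We have $\Phi_H(V)\cong\Phi_H(V')$ if and only if $V\cong V'$.
\item If $V$ is indecomposable, then $\Phi_H(V)$ is indecomposable and non-projective, and its stabilizer is exactly $H$. The ratio $p(\Phi_H(V))/\dim V$ does not depend on $V$.
\end{enumerate}
In particular, the periods of the indecomposable non-projective modules in $\CM(B)$ are exactly the divisors of $2N$.
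\end{te}
\begin{proof}
Take $\mathcal S$ from Proposition \ref{chain}. Call a pair $(E,E')$ of members of $\mathcal S$ an \emph{arrow} if $\mu(E')=\mu(E)+w$. By property (1), the arrows make $\mathcal S$ a connected graph. The group $\LL$ acts freely on vertices and on arrows. Let $\overline{\mathcal S}$ and $\mathcal A$ be the sets of $\Z\vec t$-orbits of vertices and of arrows. They are finite sets with a free action of $G$.

For each arrow $c=(E,E')$, use property (3) to choose four maps
\[\eta_{c,0},\ \eta_{c,1},\ \eta_{c,2},\ \eta_{c,3}\colon E\to E'\quad\text{over }U_{xy}\]
whose classes in $\Ext^1(E,E')$ are linearly independent. We make this choice for one arrow in each $\LL$-orbit and transport it by twisting. For an $\F\langle a,b\rangle$-module $V$ and a function $\varepsilon\colon\mathcal A\to\{0,1\}$, define
\begin{gather*}
P(V)=\bigoplus_{E\in\overline{\mathcal S}}\Gamma_*E\otimes V,\\
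\xi=\sum_{c\in\mathcal A}\bigl(\eta_{c,0}\otimes1+\eta_{c,1}\otimes a+\eta_{c,2}\otimes b+\eta_{c,3}\otimes\varepsilon(c)\bigr).
\end{gather*}
This is a normal pair, and $\xi$ is homogeneous of weight $w$. Let $M_\varepsilon(V)$ be the corresponding module. It is functorial in $V$. By property (4) and Proposition \ref{glue} we have $\gr M_\varepsilon(V)=P(V)$. Since $V\mapsto P(V)$ is exact and the filtrations are complete, the functor $M_\varepsilon$ is exact. Our choices are invariant under twisting, so for $g\in G$ we have
\begin{equation}\label{shift}
M_\varepsilon(V)(g)\cong M_{g\varepsilon}(V),
\end{equation}
where $g\varepsilon$ is the translate of $\varepsilon$ by $g$.

Consider a homomorphism $M_\varepsilon(V)\to M_{\varepsilon'}(V')$. By property (2), its term $\alpha_0$ consists of linear maps $h_E\colon V\to V'$, one for each $E\in\overline{\mathcal S}$. Apply Theorem \ref{normal}(c) to the component given by an arrow $c=(E,E')$. The coefficient of the class of $\eta_{c,0}$ gives $h_E=h_{E'}$. The graph is connected, so all the $h_E$ equal a single map $h$. The other three coefficients give
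\begin{equation}\label{coeff}
ah=ha,\qquad bh=hb,\qquad(\varepsilon'(c)-\varepsilon(c))h=0 .
\end{equation}
By Theorem \ref{normal}(b), the homomorphism is invertible if and only if $h$ is. So for $V\ne0$ we have $M_\varepsilon(V)\cong M_{\varepsilon'}(V')$ if and only if $V\cong V'$ and $\varepsilon=\varepsilon'$. We also obtain a ring homomorphism $\End M_\varepsilon(V)\to\End V$ under which only units map to units. If $V$ is indecomposable, it follows that $M_\varepsilon(V)$ has no non-trivial idempotent endomorphism. Its rank is a fixed multiple of $\dim V$ and exceeds $1$, so it is not a shift of $\wh S$.

Now let $\varepsilon$ be the indicator function of one $H$-orbit in $\mathcal A$. Since $G$ acts freely, $g\varepsilon=\varepsilon$ if and only if $g\in H$. By (\ref{shift}) and (\ref{coeff}), the stabilizer of $M_\varepsilon(V)$ is $H$. Composing $M_\varepsilon$ with the functor of Proposition \ref{mf} gives $\Phi_H$. For the last assertion, take $H$ to be generated by $e\vec z$, where $e$ divides $2N$.
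\end{proof}

\begin{co}
Let $(k,n)$ be wild. The stable Auslander-Reiten quiver of $\CM(B)$ consists of infinitely many tubes of rank $e$ for each divisor $e$ of $2N$, and has no other components. For $\F=\mathbb C$ there are continuum many tubes of each of these ranks, which determines the quiver up to isomorphism.
\end{co}
\begin{proof}
We recall the standard argument that all components are tubes. The translation is $\Omega^{-1}$, and $p$ is a subadditive function that is invariant under it. An indecomposable projective is adjacent only to its radical and to a translate of its radical, so projectives do not join different stable components. By the Brauer-Thrall theorem for orders \cite{W}, a component with bounded ranks forces finite type. So $p$ is unbounded on every stable component. A periodic component with an unbounded subadditive function is a tube, by \cite{HPR}. Its rank is the common period of its modules.

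Along a tube, $p$ is positive, concave and unbounded, so it takes each value on only finitely many modules. Now apply Theorem \ref{main} to the one-dimensional modules $V$, which are parametrized by $\F^2$.
\end{proof}

\subsection{Modules of period 1}
The modules of Theorem \ref{main} have large rank. For period $1$, line bundles suffice and give the best possible result.

\begin{te}\label{one}
Let $(k,n)$ be wild. The rank of a module of period $1$ is divisible by $N$, and there are infinitely many indecomposable modules of period $1$ and rank $N$.
\end{te}
\begin{proof}
If $\Omega X\cong X$, then $p(X)=2\rk X$. So the first assertion follows from Proposition \ref{divides}.

The element $\vec\omega$ has the same image in $G$ as $\vec z$. Put $P=\bigoplus_{j\in\Z_{2N}}\Gamma_*\OO(j\vec\omega)$. For $\lambda\in\F\setminus\{0\}$, let $\xi_\lambda$ map each summand to the next one by multiplication with $\lambda z/(xy)$. Its weight is $\deg\vec\omega>0$, so $(P,\xi_\lambda)$ is a normal pair. The module $M_\lambda=M(P,1+\xi_\lambda)$ has rank $2N$, and $M_\lambda(\vec z\,)\cong M_\lambda$.

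Since $S=\F[x,y]\oplus z\F[x,y]$, the element $z/(xy)$ does not lie in $S_x+S_y$. For a homomorphism $M_\lambda\to M_{\lambda'}$, the term $\alpha_0$ consists of scalars $h_j$, $j\in\Z_{2N}$, and Theorem \ref{normal}(c) gives $\lambda'h_j=\lambda h_{j+1}$. For $\lambda=\lambda'$ all the $h_j$ are equal, so $M_\lambda$ is indecomposable. If $M_\lambda\cong M_{\lambda'}$, then $\lambda^{2N}=\lambda'^{2N}$. Proposition \ref{mf} completes the proof.
\end{proof}

\section{Periodicity of rigid modules}

We now show that most of the periods found above cannot be attained by rigid modules. In rank 1, a rotation of order $d$ can fix $L_I$ only if $d$ divides $k$. The same holds for rigid modules of any rank.

\begin{prop}\label{rotation}
Let $X$ be a rigid indecomposable module of rank $r$. If $X$ is fixed by a rotation of order $d$, then $d$ divides $k$ and $(d,r)=1$.
\end{prop}
\begin{proof}
Put $\overline X=X/tX$. Applying $\Hom(X,-)$ to $0\to X\xrightarrow{t}X\to\overline X\to0$ and using rigidity, we get $\End\overline X\cong\End X/t\End X$. As $B[t^{-1}]$ is a matrix algebra over $\F((t))$, the ring $\End X$ is free of rank $r^2$ over $\F[[t]]$. So $\End\overline X$ is a local algebra of dimension $r^2$.

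The module $\overline X$ is annihilated by $xy$, $yx$ and all long paths, and these relations define a string algebra. By \cite{BR}, $\overline X$ is a string module or a band module. Up to inversion, a string or band runs around the cycle in the positive direction, and crosses edge $i$ by one of the letters $x_i$ or $y_i^{-1}$. On $\overline X$ we have $\ker x_i={\rm im}\,y_i$, because $x_i$ is injective on $X$ and $t=x_iy_i$. The last basis vector of a string would violate this. So $\overline X$ is a band module.

Suppose that its band winds $r_0$ times around the cycle and that its Jordan block has size $s$, so that $r=r_0s$. By \cite{Kr}, the endomorphism space of a band module is the direct sum of the centralizer of the Jordan block and finitely many copies of the space of $s\times s$ matrices. Hence $r_0^2s^2=s+cs^2$ for an integer $c$, which forces $s=1$.

Record the letters of the band as a periodic sequence $W\colon\Z\to\{x,y^{-1}\}$, where $W(i)$ is a letter on edge $i$ modulo $n$. The module $\overline X$ determines $W$ up to shifts by multiples of $n$. Let $q$ be the least period of $W$ and let $u=(q,n)$. The band has length $rn={\rm lcm}(q,n)$, so $r=q/u$ is coprime to $n/u$. If rotation by $n/d$ fixes $X$, then $n/d\in q\Z+n\Z=u\Z$. Therefore $d$ divides $n/u$, and $(d,r)=1$.

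On $X$, the elementary divisors of each $x_i$ are $1$ or $t$, and $x^n=t^l$. Taking determinants, we see that $lr$ of these $nr$ elementary divisors equal $t$. So the band contains exactly $kr$ letters $x$. It consists of $rn/q=n/u$ periods of $W$, and hence $n/u$ divides $kr$. Since $n/u$ is coprime to $r$, it divides $k$, and so does $d$.
\end{proof}

\begin{te}\label{rigid}
The period of a rigid indecomposable non-projective module is either $2N/d$ for a common divisor $d$ of $k$ and $N$, or it is odd and equal to $N$. If $(k,n)$ is tame or wild, then each of these values, with $N$ included when it is odd, is the period of a rank $1$ module.
\end{te}
\begin{proof}
Let $X$ have rank $r$ and period $e$. If $e$ is even, then $\Omega^e$ is a rotation of order $d=2N/e$. This number divides $N$, and it divides $k$ by Proposition \ref{rotation}.

If $e$ is odd, put $d=N/e$. Then $\Omega^{2e}$ is a rotation of order $d$, so $(d,r)=1$. Moreover, $\Omega X\cong\Omega^{1-e}X$ is a rotation of $X$, so $p(X)=2r$. By Proposition \ref{divides}, $2d$ divides $2r$. Hence $d=1$ and $e=N$.

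For the converse we use the computations of \cite[Section 2]{BB}. If $I$ has at least three peaks, then $L_I$ has period $2\min\{j>0\mid I+jk=I\}$. For $d=1$ take $I=\{1,3\}\cup[5,k+2]$. It has three peaks, and it has no rotational symmetry because $(k,l)\ne(3,3)$. For $d\ge2$ take $d$ equally spaced intervals of length $k/d$. When $d=2$ there are only two peaks, but then $N$ is even. So the period is even by the first part, and the same formula applies. In each case the period is $2N/d$.

Finally, let $N$ be odd. Then one of $k/(n,k)$ and $l/(n,k)$ is even. In the first case let $I$ consist of two separated intervals of length $k/2$; then $\Omega L_I\cong L_{I+k/2}$. In the second case let the complement of $I$ consist of two separated intervals of length $l/2$; then $\Omega L_I\cong L_{I-l/2}$. Either way $\Omega^NL_I\cong L_I$. So the period is odd, and it equals $N$.
\end{proof}

\begin{ex}
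Let $n=10$ and $k=3$, so that $N=10$. There are tubes of ranks $1,2,4,5,10$ and $20$, and the modules in the tubes of each rank form a wild family. All rigid indecomposable non-projective modules, whatever their rank, lie in tubes of rank $20$. The smallest modules of period $1$ have rank $10$.
\end{ex}

\begin{ex}
Let $n=15$ and $k=7$, as in the running example of \cite{BB}. The periods are $1,2,3,5,6,10,15$ and $30$. Only $15$ and $30$ are periods of rigid modules. A module of period $3$ has rank divisible by $5$, by Proposition \ref{divides}, and the smallest modules of period $1$ have rank $15$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AO} C. Amiot, S. Oppermann, \emph{The image of the derived category in the cluster category}, Int. Math. Res. Not. (2013), 733--760.
\bibitem{BB} K. Baur, D. Bogdanic, \emph{Extensions between Cohen-Macaulay modules of Grassmannian cluster categories}, J. Algebraic Combin. 45 (2017), 965--1000.
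\bibitem{BBG} K. Baur, D. Bogdanic, A. Garcia Elsener, \emph{Cluster categories from Grassmannians and root combinatorics}, Nagoya Math. J. 240 (2020), 322--354.
\bibitem{BR} M. C. R. Butler, C. M. Ringel, \emph{Auslander-Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.
\bibitem{CS} X. Chen, S. Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020), 10042--10063.
\bibitem{DL} L. Demonet, X. Luo, \emph{Ice quivers with potential associated with triangulations and Cohen-Macaulay modules over orders}, Trans. Amer. Math. Soc. 368 (2016), 4257--4293.
\bibitem{DGK} Yu. Drozd, G.-M. Greuel, I. Kashuba, \emph{On Cohen-Macaulay modules on surface singularities}, Mosc. Math. J. 3 (2003), 397--418.
\bibitem{E} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
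\bibitem{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.
\bibitem{HPR} D. Happel, U. Preiser, C. M. Ringel, \emph{Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules}, Lecture Notes in Math. 832, Springer, 1980, 280--294.
\bibitem{H} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{JKS} B. T. Jensen, A. King, X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016), 185--212.
\bibitem{K} C. Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. 285 (1989), 141--160.
\bibitem{Kr} H. Krause, \emph{Maps between tree and band modules}, J. Algebra 137 (1991), 186--194.
\bibitem{KLM} D. Kussin, H. Lenzing, H. Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013), 194--251.
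\bibitem{L} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{M} A. M. Macbeath, \emph{Generators of the linear fractional groups}, Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 14--32.
\bibitem{SCT} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006), 345--380.
\bibitem{W} A. Wiedemann, \emph{Brauer-Thrall I for orders and its application to orders with loops in their Auslander-Reiten graph}, Lecture Notes in Math. 903, Springer, 1981, 350--357.
\end{thebibliography}

\end{document}
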